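\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\title{The Hanson--Petridis inequality in arbitrary finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sumset, multiplicative subgroup, finite field, Stepanov's method}
\subjclass[2020]{11B13, 11B30, 11P70, 11T06}

\begin{document}

\begin{abstract}
Let $G$ be a multiplicative subgroup of a finite field, of order larger than an absolute constant. We prove that $A+B\subset G\cup\{0\}$ implies $|A||B|\le |G|+|A\cap(-B)|$, unless $A$ and $B$ come from a subfield contained in $G\cup\{0\}$. This removes the hypothesis on a binomial coefficient from a theorem of Yip, with no loss in the bound. An example in $\F_{25}$ shows that the assumption on the order of $G$ cannot be dropped.
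\end{abstract}

\maketitle

\section{Introduction}

In this paper $\F_q$ is a finite field of characteristic $p$, the integer $d>1$ divides $q-1$, and $S_d$ is the group of nonzero $d$-th powers in $\F_q$. Thus $|S_d|=\frac{q-1}{d}$.

S\'ark\"ozy \cite{S12} conjectured that the quadratic residues modulo a large prime do not form a nontrivial sumset. The decisive tool for this problem was found by Hanson and Petridis \cite{HP}. They proved that if $q$ is prime and $A+B\subset S_d\cup\{0\}$, then
\begin{equation}\label{eq:HP}
|A||B|\le \frac{q-1}{d}+|A\cap(-B)|.
\end{equation}
By studying the case of equality, Kalmynin \cite{K25} proved S\'ark\"ozy's conjecture, and Rudnev and Tyrrell \cite{RT} classified the additive decompositions of all proper subgroups of prime fields; see also Cochrane, Yip, and Yoo \cite{CYY}. For prime $q$, Cochrane \cite{C26} has recently shown that the same inclusion forces $\min\{|A|,|B|\}<10|S_d|^{2/5}$.

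When $q$ is not prime, the auxiliary polynomial of Hanson and Petridis may vanish identically. Yip obtained \eqref{eq:HP} under a hypothesis that prevents this.

\begin{thm}[Yip {\cite[Theorem 1.1]{Y24}}]\label{thm:Yip}
Let $A,B\subset\F_q$ satisfy $A+B\subset S_d\cup\{0\}$. If $\binom{|A|-1+|S_d|}{|S_d|}\not\equiv0\pmod p$, then \eqref{eq:HP} holds.
\end{thm}

The hypothesis depends on the base-$p$ digits of $|A|$ and often fails. In characteristic $2$, for instance, it fails whenever $|A|$ is even. Some restriction is needed, because of subfields. We say that $(A,B)$ is \emph{of subfield type} if
$$
A\subset\alpha\F_{q_0}+\beta,\qquad B\subset\alpha\F_{q_0}-\beta
$$
for some $\alpha\in S_d$, some $\beta\in\F_q$, and some subfield $\F_{q_0}$ with $\F_{q_0}^*\subset S_d$. Such a pair always satisfies $A+B\subset S_d\cup\{0\}$, and it can violate \eqref{eq:HP}. Our main result says that for large subgroups there is no other obstruction.

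\begin{thm}\label{thm:main}
There is an absolute constant $N_0$ with the following property. Suppose that $|S_d|>N_0$, and let $A,B\subset\F_q$ satisfy $A+B\subset S_d\cup\{0\}$. Then either $(A,B)$ is of subfield type, or
$$
|A||B|\le \frac{q-1}{d}+|A\cap(-B)|.
$$
\end{thm}

Nothing is assumed about the characteristic, the degree of the field, the index $d$, or the relative sizes of $A$ and $B$. The statement is false without the constant $N_0$: Example~\ref{ex:25} gives a counterexample with $|S_d|=12$. Our constant is effective, but we have not computed it, and we do not know whether $N_0=12$ is admissible.

The theorem determines the sharp form of \eqref{eq:HP} for every large subgroup.

\begin{cor}\label{cor:max}
Suppose that $|S_d|>N_0$. Let $q_0$ be the order of the largest subfield contained in $S_d\cup\{0\}$, with $q_0=0$ if there is none. Then
$$
\max_{A+B\subset S_d\cup\{0\}}\big(|A||B|-|A\cap(-B)|\big)=\max\Big\{\frac{q-1}{d},\ q_0^2-q_0\Big\}.
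$$
\end{cor}

For squares we obtain the following.

\begin{cor}\label{cor:squares}
Let $q>2N_0+1$ be odd, and let $A+B\subset S_2\cup\{0\}$. Then \eqref{eq:HP} holds with $d=2$, unless $q$ is a square and $A\cup(-B)$ lies in an affine line over $\F_{\sqrt q}$.
\end{cor}

Taking $B=-A$, we see that a Paley graph of large nonsquare order $q$ has clique number at most $(1+\sqrt{2q-1})/2$, exactly as in \cite{HP}. The bound in \cite{Y22} for $q=p^{2j+1}$ has an additional term of order $p^j$. For square $q$, Theorem~\ref{thm:main} is a stability version, for two sets, of the theorems of Blokhuis \cite{B84} and Sziklai \cite{Sz99} on cliques of size $\sqrt q$. Paley graphs of square order have maximal cliques of size about $\sqrt q/2$ \cite{BEHW}. So even for sets of equal size that are not of subfield type, \eqref{eq:HP} cannot be improved in general by more than a constant factor.

Our proof studies what happens when the auxiliary polynomial vanishes. This vanishing yields rational functions that fix $A$ or $-B$ and are highly ramified there. In most cases the Riemann--Hurwitz formula forces them to be inseparable, and this leads to a subfield. In the remaining case the order of the group has a short signed expansion in base $p$, and B\'ezout's theorem finishes the proof. The idea of recovering a subfield from an identically vanishing Stepanov polynomial appears, for a different problem, in the work of Cochrane, Cochrane, and Spencer \cite{CCS}. Fractional linear transformations and local expansions of the Hanson--Petridis polynomial were used in \cite{K25,CYY}.

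\textbf{Notation.} Let $K$ be the algebraic closure of $\F_q$. The letter $e$, with or without decoration, always denotes a power of $p$. For numerical quantities, the constants implied by $O$ and $\gg$ are absolute. For functions, $O(\tau^j)$ means a function of order at least $j$ at $\tau=0$.

\textbf{Structure of the paper.} Section~\ref{sec:prelim} collects standard tools. In Section~\ref{sec:aux} we attach auxiliary polynomials to a counterexample, and in Section~\ref{sec:subfield} we show that they cannot have certain linear factors. Section~\ref{sec:pade} contains estimates from Wronskians. In Section~\ref{sec:bounds} we bound the parameters of a counterexample. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:main} and its corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digits and hyper-derivatives}
For integers $j\ge0$ and $x$, we write $j\preceq x$ if each base-$p$ digit of $j$ is at most the corresponding digit of $x$. A negative $x$ is expanded as a $p$-adic integer. By Lucas' theorem, $\binom xj\not\equiv0\pmod p$ if and only if $j\preceq x$. The \emph{$p$-part} of a positive integer is the largest power of $p$ dividing it.

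The hyper-derivatives of a rational function $U$ are defined by $U(y+x)=\sum_jE^{(j)}U(y)x^j$. For $U\in K[t]$, let $U^{[e]}(t,w)$ be the unique polynomial of degree less than $e$ in $t$ such that $U^{[e]}(t,t^e)=U(t)$.

\subsection{Rational functions}
A nonconstant $\psi\in K(y)$ can be written uniquely as $\varphi(y^e)$ with $\varphi'\ne0$. We call $e$ its \emph{inseparable degree}. If $e>1$, then every fixed point of $\psi$ is simple, so $\psi$ has exactly $\deg\psi+1$ fixed points in $K\cup\{\infty\}$.

\begin{lem}\label{lem:RH}
Let $\psi$ have inseparable degree $e$. Suppose that $\psi-\psi(x)$ vanishes at $x$ to order greater than $\kappa$ for every $x$ in a set $Z\subset K$. Then
$$|Z|\,e\lfloor\kappa/e\rfloor\le2\deg\psi-2.$$
In particular, $e>\kappa$ if $4\deg\psi\le\kappa|Z|$.
\end{lem}
\begin{proof}
The ramification index of $\varphi$ at $x^e$ exceeds $\lfloor\kappa/e\rfloor$, so the inequality follows from the Riemann--Hurwitz formula for $\varphi$. If $e\le\kappa$, then $e\lfloor\kappa/e\rfloor\ge\kappa/2$.
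\end{proof}

\begin{lem}\label{lem:power}
Let $G\in K[t,w]$ have degree $\rho$ in $t$, where $p\nmid\rho$. Suppose that $G$ becomes the $\rho$-th power of a linear polynomial in $t$ for more than $2\deg_wG$ values of $w$. Then $G$ has a factor of degree one in $t$.
\end{lem}
\begin{proof}
Write $G=g_0(w)t^\rho+g_1(w)t^{\rho-1}+\cdots$. The identity $(\rho g_0t+g_1)\partial_tG=\rho^2g_0G$ holds at each of the given values of $w$, and hence holds identically.
\end{proof}

\subsection{Wronskians}
Let $V\subset K[t]$ be a space with basis $U_0,\dots,U_D$. The \emph{orders of $V$ at $x\in K$} are the orders of vanishing $j_0(x)<\dots<j_D(x)$ of its nonzero elements at $x$.

\begin{lem}[St\"ohr and Voloch {\cite[Section 1]{SV}}]\label{lem:SV}
There are integers $\eps_0<\dots<\eps_D$, called the generic orders of $V$, such that $j_i(x)\ge\eps_i$ for all $x$, with equality for all but finitely many $x$. The polynomial $\det(E^{(\eps_i)}U_j)$ is nonzero and vanishes at $x$ to order at least $\sum_i(j_i(x)-\eps_i)$. If $j\preceq\eps_i$, then $j$ is also a generic order.
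\end{lem}

\section{The auxiliary polynomials}\label{sec:aux}

From now until the end of the proof of Theorem~\ref{thm:main}, we fix sets with $A+B\subset S_d\cup\{0\}$ that violate \eqref{eq:HP} and are not of subfield type. Put
$$n=|A|,\qquad m=|B|,\qquad r=|A\cap(-B)|.$$
We may assume that $n\le m$. Since \eqref{eq:HP} is trivial for $n\le1$, we have $n\ge2$. Our goal is to show that $m=O(1)$.

\subsection{Normalization}
Choose $a^*\in A$ and $b^*\in B$ with $\alpha=a^*+b^*\ne0$. Replace $A$ by $(A+b^*)/\alpha$ and $B$ by $(b^*-B)/\alpha$. Now $1\in A$, $0\in B$, $|A\cap B|=r$, and $A-B\subset S_d\cup\{0\}$. Let $N$ be the order of the subgroup of $S_d$ generated by the nonzero elements of $A-B$. Then $m-1\le N<mn-r$. Since $1\in A-B$, we have
\begin{equation}\label{eq:min}
N\mid j\quad\text{whenever $x^j$ is constant on }(A-B)\setminus\{0\}.
\end{equation}
Moreover, $N+1$ is not a power of $p$, for otherwise this subgroup together with $0$ would be a field containing $A$ and $B$. Theorem~\ref{thm:Yip}, applied to this subgroup, gives
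\begin{equation}\label{eq:binom}
\binom{N+n-1}{N}\equiv\binom{N+m-1}{N}\equiv0\pmod p.
\end{equation}

Choose $x_0\in K\setminus(A\cup B)$. Let $\cA,\cB\subset K$ be the images of $A\cup\{\infty\}$ and $B\cup\{\infty\}$ under $x\mapsto1/(x-x_0)$. Thus $|\cA|=n+1$, $|\cB|=m+1$, and $|\cA\cap\cB|=r+1$. A direct computation gives
$$
(a-b)^N=\alpha_a\beta_b\qquad(a\in\cA,\ b\in\cB,\ a\ne b),
$$
where $\alpha_0=\beta_0=1$, and otherwise $\alpha_a=a^N$ and $\beta_b=(-b)^N$. Until Section~\ref{sec:proof}, the letters $a$ and $b$ denote elements of $\cA$ and $\cB$. When $b$ is fixed, $\tau$ stands for $t-b$, or for $y-b$ in a function of $y$. We put $P(t)=\prod_a(t-a)$.

\subsection{The parameters}
Let $s$ and $\ell$ be the consecutive elements of $\{j\ge0:j\preceq-N\}$ with $s<n\le\ell$. Put
$$
g=n-s\ge1,\qquad h=\ell-n\ge0,\qquad\kappa=g+h=\ell-s,\qquad M=N+s.
$$
Note that $M\le2N$ and $M<mn-r+s<(m+1)n$. Let $s_e$ be the least nonnegative residue of $s$ modulo $e$, and let $Q^*$ be the $p$-part of $M$. The lowest digit in which $s$ and $-N$ differ has place value $Q^*$. Hence $\ell=s-s_{Q^*}+Q^*$, and $Q^*$ is also the $p$-part of $\ell$.

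If $Q^*=1$, then $n-1=s\preceq-N-1$. Since $\binom{N+s}{N}=\pm\binom{-N-1}{s}$, this contradicts \eqref{eq:binom}. So $Q^*>1$, and $\kappa\equiv-s\equiv N\not\equiv0\pmod p$. In $K$ we have
$$
\mu:=(-1)^s\binom{M-1}{s}=\binom{-N}{s}\ne0,\qquad\binom M\ell=\pm\binom{-N+\kappa-1}{\ell}\ne0.
$$
The second assertion holds because adding $\kappa-1$ to $-N$ changes only the digits of place value less than $Q^*$. In particular, $\ell\le M$.

Finally, let $Q$ be the least power of $p$ exceeding $\kappa$. Then $Q\mid Q^*$, and we put
$$
k=\ell/Q,\qquad\sigma=s_Q=Q-\kappa.
$$

\subsection{The polynomials}
Let $\Lambda(y,t)$ be the polynomial of degree at most $n$ in $t$ such that
$$\Lambda(y,a)=\alpha_a^{-1}(a-y)^M\qquad(a\in\cA).$$
It lies in $K[y^{Q^*},t]$ and has degree $M$ in $y$. For each $b$, the binomial theorem gives
\begin{equation}\label{eq:exp}
\Lambda(y,t)=\beta_b\sum_{l\preceq M}\binom Ml(b-y)^l\,U_{b,l}(t).
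\end{equation}
Here $\deg U_{b,l}\le n$, and $U_{b,l}(a)=(a-b)^{s-l}$ for $a\ne b$. If $b\in\cA$ and $l<M$, then $U_{b,l}(b)=0$. Every $l\preceq M$ is a multiple of $Q^*$, so either $l<s$ or $l\ge\ell$. For $l<s$ we have $U_{b,l}=\tau^{s-l}$.

The next lemma is our form of the Hanson--Petridis argument.

\begin{lem}\label{lem:stepanov}
Every power $t^j$ occurring in $\Lambda$, or in $U_{b,l}$ with $l\preceq M$, satisfies $j\le s$ and $(j\bmod Q^*)\preceq s$.
\end{lem}
\begin{proof}
This holds for the terms of \eqref{eq:exp} with $l<s$. So the coefficient in $\Lambda$ of any other power of $t$ vanishes to order at least $\ell$ at every $b$. Its degree is at most $M<(m+1)\ell$, so it is zero.
\end{proof}

We derive three families of functions from $\Lambda$.

\emph{The diagonal.} Put $\lambda(y)=\Lambda(y,y)$. It vanishes on $\cA$ and has degree at most $M+s$. Since $\sum_{l\le s}(-1)^l\binom Ml=\mu$, we have $\lambda=\beta_b\mu\tau^s+O(\tau^\ell)$ at each $b$. Therefore
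\begin{equation}\label{eq:lambda}
0\le\deg\lambda-(m+1)s<m(g+1),\qquad N\ge(m-1)s\ge s^2.
\end{equation}
For $e\preceq s$, put $\psi_e=y^e-\binom se\lambda/E^{(e)}\lambda$. Thus $\psi_1$ is Newton's iteration for a root of multiplicity $s$. Cancelling the common factor $\prod_b(y-b)^{s-e}$, we obtain
\begin{equation}\label{eq:newton}
\psi_e=b^e+O(\tau^{\kappa+e}),\qquad\deg\psi_e\le(m+1)(g+1+e).
\end{equation}

\emph{The term $l=\ell$.} Put $U_b=U_{b,\ell}$ and $H_b=1-\tau^\kappa U_b$. Then $H_b$ has degree at most $\ell$ and vanishes on $\cA\setminus\{b\}$. Hence
\begin{equation}\label{eq:R}
\tau H_b=PR_b,\qquad\deg R_b\le h,
\end{equation}
and $R_b(b)=0$ if and only if $b\notin\cA$. Put
$$\nu_b=\ord_b(\tau-PR_b)=\kappa+1+\ord_bU_b,\qquad\nu=\min_b\nu_b.$$
If $b\in\cA\cap\cB$ and $N>\kappa$, then $\ell<M$, and so $\nu_b\ge\kappa+2$.

For $1<e\mid Q^*$, write $\zeta=w-b^e$ and define
\begin{equation}\label{eq:G}
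G_{b,e}(t,w)=(\tau^{s_e}H_b)^{[e]}=\tau^{s_e}-\zeta^{(\kappa+s_e)/e}\,U_b^{[e]}(t,w).
\end{equation}
By Lemma~\ref{lem:stepanov}, this has degree $s_e$ in $t$ and degree at most $\ell/e$ in $w$. It vanishes at every point $(a,a^e)$.

\emph{A partial diagonal.} For $1<e\mid Q^*$, apply the operation $[e]$ to $\Lambda$ in the variable $t$, and then replace $y^e$ by $w$. By \eqref{eq:exp}, the result is divisible by $\prod_b(w-b^e)^{\lfloor s/e\rfloor}$. Let $F_e(t,w)$ be the quotient. Then
\begin{equation}\label{eq:degF}
\deg_tF_e=s_e,\qquad\deg_wF_e\le M/e-m\lfloor s/e\rfloor.
\end{equation}
For each $b$, up to a factor in $K(w)$ that is finite and nonzero at $b^e$, the polynomial $F_e$ equals
\begin{equation}\label{eq:F}
\mu\tau^{s_e}+\sum_{l\preceq M,\ l\ge\ell}(-1)^l\binom Ml\zeta^{\,l/e-\lfloor s/e\rfloor}\,U_{b,l}^{[e]}(t,w).
\end{equation}

\section{Linear factors and subfields}\label{sec:subfield}

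This section turns the assumption that there is no subfield into restrictions on the auxiliary polynomials.

\begin{lem}\label{lem:mobius}
No function $\varphi(y^e)$ with $\deg\varphi=1$ and $1<e\le M$ fixes $\cA\cup\cB$ pointwise.
\end{lem}
\begin{proof}
In the original coordinate such a function has the same form and fixes $\infty$. So $x=c_1x^e+c_2$ on $A\cup B$, for constants $c_1,c_2$. By \eqref{eq:min}, $N\mid e-1$. Since $e\le2N$, we get $N+1=e$, which was excluded.
\end{proof}

\begin{lem}\label{lem:root}
There is no $\psi\in K(y)$ with $\Lambda(y,\psi(y))=0$.
\end{lem}
\begin{proof}
Otherwise write $\psi=X_0/X_1$ in lowest terms, so that $X_1t-X_0$ divides $\Lambda$. Since $\Lambda(b,t)=\beta_b\tau^s$ has full degree in $t$, we get $\psi(b)=b$. Since $\Lambda(y,a)$ has full degree in $y$, the polynomial $X_1a-X_0$ is a nonzero constant multiple of $(y-a)^j$, where $j=\deg\psi\le M$. So $\psi$ fixes each of the $n+1\ge3$ points of $\cA$ and is totally ramified there. By the Riemann--Hurwitz formula, $\psi=\varphi(y^e)$ with $\deg\varphi=1$. If $e=1$, then $\psi=y$ and $\lambda=0$, which is false. Now Lemma~\ref{lem:mobius} gives a contradiction.
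\end{proof}

\begin{cor}\label{cor:ell}
We have $\ell<2n$.
\end{cor}
\begin{proof}
Otherwise $\ell\le2h<2Q$, so $Q=\ell\ge2n$. Then $\Lambda$ has degree $M/Q<(m+1)/2$ in $y^Q$. By Lemma~\ref{lem:power} it has a factor of degree one in $t$, contrary to Lemma~\ref{lem:root}.
\end{proof}

\begin{prop}\label{prop:factor}
Let $e\mid Q^*$ and $e\ge\min\{4,Q\}$. Then the polynomials $G_{b,e}$, for $b\in\cB$, have no common factor of degree one in $t$.
\end{prop}
\begin{proof}
Suppose that $X=X_1(w)t-X_0(w)$ is such a factor, with $X_0,X_1$ coprime. Put $\varphi=X_0/X_1$ and $\psi(y)=\varphi(y^e)$. Since $G_{b,e}(t,b^e)=\tau^{s_e}$ has full degree, $X(t,b^e)$ is a nonzero constant multiple of $\tau$. So $\psi$ fixes $\cB$, and $X(t,t^e)$ has a simple zero at each $b$. Substituting $w=t^e$, and then $(t,w)=(\psi(y),y^e)$, in \eqref{eq:G}, we find polynomials $Y_b$ with
\begin{equation}\label{eq:Y}
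\tau H_b=X(t,t^e)Y_b,\qquad\deg Y_b\le\ell-\deg\psi,\qquad s_e\big(\ord_b(\psi-b)-1\big)\ge\kappa.
\end{equation}
These facts remain true if we increase $e$ to the inseparable degree of $\psi$ and rewrite $X$ and $\varphi$ accordingly. We do so, and we make no further use of $G_{b,e}$.

Put $\delta=\deg\varphi$. Counting fixed points gives $s<m\le e\delta\le\ell$. The only multiple of $Q^*$ in $(s,\ell]$ is $\ell$, so we still have $e\mid Q^*$. Call $b$ \emph{unramified} if $\varphi'(b^e)\ne0$. This fails for at most $2\delta-2$ points $b$. Expanding a geometric series, we have
\begin{equation}\label{eq:geom}
\frac{\tau}{X(t,w)}=\frac1{X_1(w)}\sum_{j\ge0}\Big(\frac{\varphi(w)-b}{\tau}\Big)^j=\sum_{i\ge0}\zeta^i\pi_i(1/\tau),
\end{equation}
where $\pi_i$ is a polynomial of degree at most $i$, and of degree exactly $i$ if $b$ is unramified. Put $J=(\kappa+s_e)/e$, so that $\ell/e=\lfloor s/e\rfloor+J$.

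\emph{Step 1: $J\le s_e$ and $s=s_e+e(\delta-1)$.} Both claims are clear if $J=1$. If $J\ge2$, then $e<Q$, so $e\ge4$. Corollary~\ref{cor:ell} gives $2\delta<n$, so some $b$ is unramified, and \eqref{eq:Y} gives $J\le s_e$. Thus in all cases $e(J-1)<\kappa\le(e-1)J$.

By \eqref{eq:Y}, we have $\deg Y_b<\kappa$ and $Y_b\equiv\tau/X(t,t^e)\pmod{\tau^\kappa}$. When $\zeta=\tau^e$, the $i$-th term on the right of \eqref{eq:geom} has exponents between $(e-1)i$ and $ei$. Hence, for every $b$,
\begin{equation}\label{eq:Yb}
Y_b=\sum_{i<J}\tau^{ei}\pi_i(1/\tau).
\end{equation}
If $J\ge2$ and $b$ is unramified, this shows that $\ell-e\delta\ge\deg Y_b>e(J-2)$. So $\delta\le\lfloor s/e\rfloor+1$, and equality holds because $e\delta>s$.

\emph{Step 2: $\psi$ fixes $\cA$.} Suppose that $X(a,a^e)\ne0$. Then $a\notin\cB$, and $Y_b(a)=0$ for every $b$. By \eqref{eq:Yb}, the polynomial
$$
X(a,w)^J\sum_{i<J}(a^e-w)^iE^{(i)}\Big(\frac1{X(a,w)}\Big)
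$$
vanishes at every $w=b^e$. It is nonzero at $w=a^e$, and its degree is at most $(J-1)\delta<s_e\delta\le s<m$. This is a contradiction.

It follows that $m+n-r\le e\delta$, and that $\delta\ge2$ by Lemma~\ref{lem:mobius}. Hence
$$
r\ge2s-e\delta+2\ge2\delta,\qquad M<mn-r+s<m(m+n-r)\le me\delta.
$$
So there is an unramified point $b_0\in\cA\cap\cB$, and $\deg_wF_e<m$ by \eqref{eq:degF}.

\emph{Step 3: the polynomials $U_{b,l}$.} For $1\le j\le s_e$, put $l_j=s-s_e+ej$ and
$$
T_j=\zeta^{-j}\Big(\tau^j-X(t,w)\,\tau^{j-1}\sum_{i<j}\zeta^i\pi_i(1/\tau)\Big).
$$
By \eqref{eq:geom}, $T_j$ is a polynomial of degree at most $j$ in $t$ and at most $\delta-1$ in $w$. Also $T_j(b,b^e)\ne0$ if $b$ is unramified. By Step 2, the polynomial $\tau^{s_e-j}T_j(t,t^e)$ takes the value $(a-b)^{s-l_j}$ at each $a\ne b$. Its degree is at most $s<n$. Therefore Lemma~\ref{lem:stepanov} gives
\begin{equation}\label{eq:U}
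U_{b,l_j}^{[e]}=\tau^{s_e-j}T_j\qquad\text{whenever }l_j\preceq M.
\end{equation}

\emph{Step 4: $l_{s_e}\preceq M$.} If $s_e=1$, then $J=1$ and $l_1=\ell\preceq M$. Suppose that $s_e\ge2$. By \eqref{eq:F} and \eqref{eq:U}, $F_e$ has multiplicity at least $s_e$ at each point $(b,b^e)$. Write $F_e=X^i\widetilde F$ with $X\nmid\widetilde F$, and put $\rho=s_e-i$. The nonzero polynomial $X_1^\rho\widetilde F(\varphi(w),w)$ vanishes to order at least $\rho$ at each $b^e$. Hence
$$\rho(m+1)<m+(\rho-i)\delta.$$
This is impossible if $\rho=1$, since then $i\ge1$. It is also impossible if $\rho\ge2$, since $m>s\ge2\delta-2$. So $F_e=\gamma(w)X^{s_e}$, where $\gamma(b^e)\ne0$ for every $b$. In particular, $F_e(b_0,w)$ vanishes to order exactly $s_e$ at $b_0^e$. By \eqref{eq:U}, this forces the term $l=l_{s_e}$ to be present in \eqref{eq:F}.

Finally, \eqref{eq:U} gives $U_{b_0,l_{s_e}}(b_0)\ne0$. As $b_0\in\cA$, this means that $l_{s_e}=M$, so $N=s_e(e-1)<e^2$. But $N\ge s^2>e^2$, because $\delta\ge2$.
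\end{proof}

We use the proposition through two corollaries.

\begin{cor}\label{cor:fix}
Let $e\mid Q^*$ and $e\ge\min\{4,Q\}$. If $\psi\in K(y^e)$ fixes $n_0$ points of $\cA$, then
$$en_0\le s_e\deg\psi+\ell.$$
\end{cor}
\begin{proof}
Write $\psi=\varphi(y^e)$, and let $X_1$ be the denominator of $\varphi$. By Proposition~\ref{prop:factor}, the polynomial $X_1^{s_e}G_{b,e}(\varphi(w),w)$ is nonzero for some $b$. It has at least $n_0$ roots and degree at most $s_e\deg\varphi+\ell/e$.
\end{proof}

\begin{cor}\label{cor:digits}
We have $s_e>e/4$ whenever $1<e\mid Q^*$.
\end{cor}
\begin{proof}
Suppose that $s_e\le e/4$. Then $e\ge4$ and $2s_e\ell/e<n$. Assume first that the greatest common divisor of the $G_{b,e}$ lies in $K[w]$, and let $j$ be its degree. Divide it out, and take the resultant in $t$ of two coprime linear combinations of the quotients. Counting the common zeros $(a,a^e)$ gives $n+1\le j+2s_e(\ell/e-j)<n$, which is absurd.

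So there is an irreducible common factor $G$ of degree $\rho\ge1$ in $t$. For every $b$, the polynomial $G(t,b^e)$ is a nonzero constant multiple of $\tau^\rho$. Also $\deg_wG<m/2$. If $p\nmid\rho$, then $\rho=1$ by Lemma~\ref{lem:power}, contrary to Proposition~\ref{prop:factor}. If $p\mid\rho$, then $\partial_tG$ vanishes at every $w=b^e$, and so is zero. Thus $G(t,t^e)$ is a $p$-th power vanishing on $\cB$. Then $H_b$ has at least $m$ multiple roots, contrary to $\ell<2n$.
\end{proof}

\section{Rational approximations to $1/P$}\label{sec:pade}

Put $f=1/P=\sum_ac_a/(t-a)$ and $f_j=E^{(j)}f$. Every $c_a$ is nonzero, so every $f_j$ is nonzero. Equation~\eqref{eq:R} says that $f$ has an unusually good approximation at each $b$:
\begin{equation}\label{eq:approx}
f=\frac{R_b}{\tau}\big(1+O(\tau^{\nu_b-1})\big).
\end{equation}
We compare it with the approximations at a generic point. For $1\le u\le\min\{n,\nu-h-1\}$, let
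$$V_u=\{L+PR:\ \deg L\le u,\ \deg R<h+u\}.$$
This space has dimension $h+2u+1$. Its generic orders begin with $0,1,\dots,h+u$. Indeed, the multiples of $P$ give all but the last of these, and the last comes from $1-PR$ with $R$ a Taylor polynomial of $f$. Let $\eps_{u,1}<\dots<\eps_{u,u}$ be the remaining generic orders. Note that if $j$ is a generic order of $V_u$, then $j$ and $j+1$ are generic orders of $V_{u+1}$.

\begin{lem}\label{lem:W}
We have $\eps_{u,i}\le\nu+i-1$ and
$$\sum_{b\in\cB}\sum_{i=1}^u(\nu_b+i-1-\eps_{u,i})\le(h+u)n.$$
\end{lem}
\begin{proof}
The elements $\tau^{i-1}(\tau-PR_b)$, for $1\le i\le u$, have orders $\nu_b+i-1$ at $b$. If $b\in\cA$, the other orders at $b$ are $0,\dots,h+u$. If $b\notin\cA$, they are $0,\dots,h+u-1$ and $\nu_b-1$, the last coming from $i=0$. Now apply Lemma~\ref{lem:SV}. After removing the block belonging to $1,t,\dots,t^u$, the Wronskian is a determinant of size $h+u$. Its entries are hyper-derivatives, of distinct orders greater than $u$, of $P,tP,\dots,t^{h+u-1}P$. So its degree is at most $(h+u)n$.
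\end{proof}

Put $\eps=\eps_{1,1}$ and $\theta=\eps-h-1$. Then $1\le\theta\le\min\{n,\nu-h-1\}$. If $e$ is the $p$-part of $\eps$, then $\eps-e$ is a generic order of $V_1$ by Lemma~\ref{lem:SV}. Hence
\begin{equation}\label{eq:ppart}
\text{the $p$-part of $\eps$ is at least }\theta.
\end{equation}
For $u=\theta$ we have $\eps_{u,i}=\eps+i-1$, so Lemma~\ref{lem:W} gives
\begin{equation}\label{eq:W1}
\theta\sum_b(\nu_b-\eps)\le(h+\theta)n,\qquad\text{and hence}\qquad\theta(\nu-\eps-1)m\le hn.
\end{equation}

Next consider the rational function $\xi(y)=y+f_h/f_{h+1}$, which is K\"onig's iteration for the roots of $P$. If $L+PR\in V_1$ has order $\eps$ at a generic point $y$, then $E^{(j)}(Lf)(y)$ vanishes for $h<j<\eps$ but not for $j=\eps$. Thus $\xi$ is the root of $L$, and the functions
\begin{equation}\label{eq:Omega}
\Omega_j=f_{j-1}+(y-\xi)f_j=(-1)^j\sum_a\frac{c_a(a-\xi)}{(y-a)^{j+1}}
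\end{equation}
satisfy $\Omega_j=0$ for $h<j<\eps$, while $\Omega_\eps\ne0$. The relation $\Omega_{\eps-1}=0$ reads
$$\xi=\frac{\sum_ac_a\,a\,(y-a)^{-\eps}}{\sum_ac_a(y-a)^{-\eps}}.$$
It shows that $\ord_a(\xi-a)\ge\eps$ for every $a$, and that $\xi\in K(y^e)$ whenever $e\mid\eps$. If $b\in\cA\cap\cB$, then \eqref{eq:approx} gives the stronger bound $\ord_b(\xi-b)\ge\nu_b$.

\begin{lem}\label{lem:Omega}
Let $n_1$ be the number of $a\in\cA\setminus\cB$ with $\ord_a(\xi-a)=\eps$. Then
$$\sum_b(\nu_b-1-\eps)\le\deg\xi-n+n_1.$$
\end{lem}
\begin{proof}
Multiply $\Omega_\eps$ by the denominator of $\xi$. By \eqref{eq:approx}, the product has order at least $\nu_b-1-\eps$ at each $b$. By \eqref{eq:Omega}, its only other finite poles are simple ones at the points counted by $n_1$. Since $f_j$ vanishes to order at least $n+1+j$ at infinity, the sum of the orders of the product at all finite points is at most $\deg\xi-n$.
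\end{proof}

\begin{lem}\label{lem:eps}
We have $\eps<Q$.
\end{lem}
\begin{proof}
Suppose not, and put $\phi_i=\sum_ac_aa^i/(z-a^Q)$, where $z=y^Q$. The relations $\Omega_j=0$ for $h<j<Q$ give $\phi_{i+1}=\xi\phi_i$ for $0\le i\le Q-h-2$. In particular, $\xi\in K(z)$ and $\xi^\sigma=\phi_\sigma/\phi_0$. Since $\sum_ac_aa^j=0$ for $0\le j<n$, the numerators of $\phi_0$ and $\phi_\sigma$ over $\prod_a(z-a^Q)$ have degree at most $n-k$ in $z$. Thus $\sigma\deg\xi+\ell\le Qn$. As $\xi$ fixes $\cA$, this contradicts Corollary~\ref{cor:fix}.
\end{proof}

\section{Bounding the parameters}\label{sec:bounds}

We now bound $h/g$, $m/Q$, and $\kappa$, in this order.

\begin{prop}\label{prop:h}
We have $h\le100g$.
\end{prop}
\begin{proof}
Suppose that $h>100g$. By \eqref{eq:newton} and Lemma~\ref{lem:RH}, $\psi_1=\varphi(y^Q)$ for some $\varphi=X_0/X_1$ in lowest terms. Put $\delta=\deg\varphi$, $X=X_1(z)t-X_0(z)$, $F=F_Q(t,z)$, and $D=\deg_zF$. Then $\lambda(y)=F(y,y^Q)\prod_b(y-b)^{\ell-Q}$, and \eqref{eq:degF} gives
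\begin{equation}\label{eq:D}
Q(m-D)>m(h-1).
\end{equation}

Expand $F$ in powers of $t-\varphi(z)$ over $K(z)$. We claim that, for $p\le e\le Q$, all exponents that occur are congruent to $\sigma$ modulo $e$. By the definition of $\psi_1$, the identity $X\partial_tF=sX_1F$ holds when $z=t^Q$. Both sides have degree less than $Q$ in $t$, so it holds identically. This proves the claim for $e=p$.

Assume the claim for some $e<Q$, so that $F=X^{s_e}\widetilde F(t^e,z)$ with $\widetilde F\in K[w,z]$. Then $X(y,y^Q)^{s_e}$ divides $\lambda$, and \eqref{eq:lambda} gives $s_e(Q\delta-m-1)\le m(g+1)$. We have $e-s_e<3s_e$ by Corollary~\ref{cor:digits}. Also $e-s_e\le\kappa/2$, because $e\le\kappa$ and $\kappa\equiv-s_e\pmod e$. Hence
$$Q(e-s_e)\delta\le\tfrac12(m+1)\kappa+3m(g+1)\le m(h-1).$$
By \eqref{eq:D}, the polynomial
$$(X_1^ew-X_0^e)\,\partial_w\widetilde F-\lfloor\sigma/e\rfloor X_1^e\widetilde F$$
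has degree at most $D+(e-s_e)\delta\le m$ in $z$. It vanishes at every $z=b^Q$, since $\widetilde F(w,b^Q)$ is a constant multiple of $(w-b^e)^{\lfloor\sigma/e\rfloor}$. So it is zero, which proves the claim for $pe$.

Thus $F=\gamma(z)X^\sigma$. Comparing this with \eqref{eq:F} modulo $\zeta^2$ shows that $\ord_bU_b\ge\sigma-1$, that is, $\nu\ge Q$. By Lemma~\ref{lem:eps} and \eqref{eq:ppart}, we have $Q-\eps\ge\theta$. Therefore
$$\theta(Q-\eps-1)\ge\theta+Q-\eps-2=Q-h-3,$$
and \eqref{eq:W1} gives $m(Q-h-3)\le hn$. Since $Q-h>\sigma>Q/4>25$, it follows that $m\le5n$.

As $\lambda$ vanishes on $\cA$ and $\psi_1$ fixes $\cB$, the function $\psi_1$ fixes all but at most $\deg\gamma$ points of $\cA$. Corollary~\ref{cor:fix} gives $n+1\le\deg\gamma+\sigma\delta+k=D+k$. But \eqref{eq:D} gives
$$Q(D+k)<m(Q-h+1)+2n\le(h+22)n<Qn,$$
a contradiction.
\end{proof}

\begin{prop}\label{prop:m}
We have $m=O(Q)$, and hence $k=O(1)$.
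\end{prop}
\begin{proof}
Suppose that $m/Q$ exceeds a large absolute constant. For $U\in K[t]$ and $0\le j<Q$, put $\cE_jU=(E^{(j)}U)^{[Q]}(y,z)$. Say that $U$ \emph{omits $j$ at $x$} if no exponent in its expansion in powers of $t-x$ is congruent to $j$ modulo $Q$. This is equivalent to $\cE_jU(x,z)=0$. If $U$ omits $j,\dots,j+i-1$ at $x$, where $j+i\le Q$, then $(y-x)^i$ divides $\cE_jU$. By Lemma~\ref{lem:stepanov}, $H_b$ omits $1,\dots,\kappa-1$ at $b$, and $PR_b$ omits $2,\dots,\kappa$ at $b$.

Consider
$$\Delta(y,z)=\det\big(\cE_j(t^{i-1}P)\big)_{1\le i,j\le h}.$$
It is nonzero. Indeed, if $\Delta(y,y^Q)=0$, then at a generic $y$ some nonzero $PR$ with $\deg R<h$ is constant modulo $(t-y)^{h+1}$, which forces $f_h=0$. Also $\deg_y\Delta\le hQ$. For $b\notin\cA$, the polynomial $H_b$ is a linear combination of the $t^{i-1}P$, so $(y-b)^g$ divides $\Delta$. Hence
\begin{equation}\label{eq:r}
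n-r\le m-r\le hQ/g\le100Q.
\end{equation}
In particular, $n/Q$ and $r/Q$ are large. Also $N\ge m-1>\kappa$, so $\nu_b\ge\kappa+2$ on $\cA\cap\cB$.

\emph{Step 1: the fixed points of $\xi$.} The matrix $(\cE_j(t^iP))$, with $2\le j\le h+1$ and $0\le i\le h$, has rank $h$ at $z=y^Q$, because $0,\dots,h+1$ are generic orders of $V_1$. So it has rank $h$ at $z=z_0$ for some $z_0\in K$. Let $r_0(y),\dots,r_h(y)$ be its signed maximal minors at $z=z_0$.

For $2\le j\le h+1+\lfloor g/2\rfloor$, the sum $\sum_ir_i(y)\cE_j(t^iP)$ is a determinant of size $h+1$. Its degree in $y$ is at most $(h+1)Q\le101gQ$. Combining its columns according to the coefficients of $R_b$ shows that it is divisible by $(y-b)^{\lceil g/2\rceil}$ for each $b$. So it is zero. Divide the $r_i$ by their greatest common divisor, and put $R(t;y)=\sum_ir_i(y)t^i$. Then, for every $x\in K$, the nonzero polynomial $P(t)R(t;x)$ omits $2,\dots,h+1+\lfloor g/2\rfloor$ at $x$. It follows that
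$$
\theta>\frac g2,\qquad y-\xi=\frac{PR}{\partial_t(PR)}\Big|_{t=y},\qquad\deg\xi\le n+1+hQ.
$$
If $x\in K\setminus\cA$ is fixed by $\xi$, then $R(x;x)=0$. The polynomial $P(t)R(t;x)/(t-x)$ then omits $1,\dots,h+\lfloor g/2\rfloor$ at $x$, so $(y-x)^{1+\lfloor g/2\rfloor}$ divides $\Delta$. Thus there are at most $200Q$ such points $x$.

\emph{Step 2: $p\mid\eps$ and $\eps>\kappa$.} Suppose that $p\nmid\eps$. Then $\theta=g=1$ by \eqref{eq:ppart}, so $h\le100$. Also $\xi'=\eps\,\Omega_\eps/f_{h+1}\ne0$. Lemma~\ref{lem:RH}, applied on $\cA\cap\cB$, gives
$$(h+2)(r+1)\le2(n+hQ).$$
By \eqref{eq:r}, this is false both for $h=0$, when $r=n$, and for $h\ge1$. So $p\mid\eps$, and $\xi$ is inseparable. Counting its fixed points gives
\begin{equation}\label{eq:degxi}
\deg\xi\le n+1+200Q.
\end{equation}
If $\eps\le\kappa$, then Lemma~\ref{lem:Omega} and \eqref{eq:r} give $r\le300Q$, which is false. So $\eps>\kappa$.

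\emph{Step 3: the contradiction.} Let $e$ be the $p$-part of $\eps$. By Lemma~\ref{lem:eps}, $1<e<Q$, and hence $e<\kappa\le101g$. By \eqref{eq:ppart}, $e\ge\theta\ge g$.

Suppose that $g\ge4$. Then $s_e=\eps-\kappa\le e+1-g$. Corollary~\ref{cor:fix} and \eqref{eq:degxi} give $(g-3)n\le200Qe$. So $n=O(Q)$, a contradiction.

Suppose that $g\le3$. Then $\kappa\ge3$ and $Q\le p\kappa\le\kappa^2=O(1)$. Let $e'>1$ be the inseparable degree of $\xi$. If $e'<Q$, then $e'\lfloor(\kappa+1)/e'\rfloor\ge3$, so Lemma~\ref{lem:RH} gives $3r\le2\deg\xi$. This contradicts \eqref{eq:r} and \eqref{eq:degxi}. So $\xi\in K(y^Q)$, and Corollary~\ref{cor:fix} gives $(\kappa-2)n\le200Q^2$. Again $n=O(Q)$.
\end{proof}

\begin{prop}\label{prop:kappa}
We have $\kappa=O(1)$.
\end{prop}
\begin{proof}
Suppose that $\kappa$ exceeds a large absolute constant. Then $g$ is large by Proposition~\ref{prop:h}. Also $N\ge\sigma^2>(Q/4)^2>\kappa$, so $\nu_b\ge\kappa+2$ on $\cA\cap\cB$.

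\emph{Step 1: $h\le g+C$ for an absolute integer constant $C>0$.} Let $T$ be a large integer constant, and let $e^*$ be the least power of $p$ with $e^*\ge T$. We may assume that $\kappa\ge16kT$, so $e^*\mid Q$. For $1\le e<e^*$, let $d_e$ be the digit of $s$ with place value $e$, and put $\Sigma=\sum_{e<e^*}d_e$. By Corollary~\ref{cor:digits}, $s_{pe}\le(1+4d_e)s_e$ for $1<e<e^*$, and so $T/4<s_{e^*}\le5^\Sigma$. Since $k=O(1)$, we may choose $T$ absolute and such that $\Sigma\ge8k$.

Suppose that $h\ge g+3T+2$. By \eqref{eq:newton} and Lemma~\ref{lem:RH}, we have $\psi_e\in K(y^{e^*})$ for every $e<e^*$ with $d_e\ne0$. At a zero $x\in K$ of $y^e-\psi_e$, this function therefore has leading term $(y-x)^e$. Comparing coefficients in
$$d_e\lambda=(y^e-\psi_e)E^{(e)}\lambda$$
shows that the digit of $\ord_x\lambda$ with place value $e$ is $d_e$. Hence $\lambda$ is divisible by the product, over these $e$, of the $d_e$-th powers of the numerators of $y^e-\psi_e$. By \eqref{eq:lambda},
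$$\sum_ed_e\big(\deg\psi_e-e(m+1)\big)\le m(g+1).$$
So one of these $e$ satisfies
$$\deg\psi_e\le(m+1)\Big(T+\frac{g+1}{\Sigma}\Big)\le\frac{(m+1)h}{4k}.$$
Lemma~\ref{lem:RH} now gives $\psi_e\in K(y^Q)$. Thus $\psi=\psi_e^{1/e}$ is a rational function with $\ord_b(\psi-b)\ge Q/e$ for every $b$.

By Corollary~\ref{cor:digits}, consecutive positive integers $i\preceq\sigma$ have ratio at most $4$, and $\sigma>ke$. So we can choose $i\preceq\sigma$ with $ke\le i\le4ke$. Let $\Pi(y,t)$ be the coefficient of $x^i$ in
$$(1+x)^s\,\Lambda\Big(y,\frac{t+x\psi(y)}{1+x}\Big).$$
A term of \eqref{eq:exp} with $l<s$ contributes here a multiple of $(1+x)^l(t-b+x(\psi-b))^{s-l}$. Since $Q\mid l$ and $i<Q$, its coefficient of $x^i$ is divisible by $(\psi-b)^i$. Hence $\Pi$ vanishes to order at least $\ell$ at every $y=b$. After multiplication by the $i$-th power of the denominator of $\psi$, it is a polynomial whose degree in $y$ is at most
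$$M+i\deg\psi<(m+1)n+(m+1)h=(m+1)\ell.$$
So $\Pi=0$. But $\Pi(y,\psi)=\binom si\Lambda(y,\psi)$, contrary to Lemma~\ref{lem:root}. This completes Step 1.

Now \eqref{eq:W1} gives
\begin{equation}\label{eq:theta}
\theta(g-\theta-1)\le\theta(\nu-\eps-1)\le h\le g+C.
\end{equation}
As $g$ is large, either $\theta=1$ or $\theta\ge g-2$.

\emph{Step 2: the case $\theta=1$.} Here $\eps=h+2$, and \eqref{eq:theta} gives $\nu\le2h+3\le\kappa+C+3$. We have $\eps_{2,1}=h+3$. Put $\eta=\eps_{2,2}$. Lemma~\ref{lem:W} with $u=2$ gives
$$2g-2\le2\nu-2h-4\le\eta\le\nu+1\le\kappa+C+4.$$
By Lemma~\ref{lem:SV}, the $p$-part of $\eta$ is at least $\eta-h-3\ge g-C-5$. Let $e$ be the smaller of this $p$-part and $Q$. Then $e$ is large, and $s\equiv\eta-\kappa\pmod e$. By Corollary~\ref{cor:digits}, we must have $\eta<\kappa$, so $\nu+1-\eta\ge3$.

Take $u=C+4$. The generic orders of $V_u$ are $0,\dots,h+u+1$ and $\eta,\dots,\eta+u-2$. Lemma~\ref{lem:W} gives
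$$(g-u)+3(u-1)\le h+u.$$
So $u\le C+3$, a contradiction.

\emph{Step 3: the case $\theta\ge g-2$.} Let $e$ be the $p$-part of $\eps$. By \eqref{eq:ppart} and Lemma~\ref{lem:eps}, $\theta\le e<\kappa$. Since $\eps\le e+h+1<3e$, we have $\eps=e$ or $\eps=2e$. If $\eps\ge\kappa$, then $\eps=2e\le2h+2\le\kappa+C+2$. This gives $s_e\le C+2$, contrary to Corollary~\ref{cor:digits}. So $\eps<\kappa$. On the other hand, \eqref{eq:theta} gives $\kappa\le\nu-1\le\eps+1$. Therefore
$$\eps=\kappa-1,\qquad\theta=g-2.$$
Now \eqref{eq:W1} gives $\theta(2m+r)\le(2\theta+C+2)n$, so $r\le n/10$.

Let $Z$ be the number of fixed points of $\xi$ in $K\setminus\cA$. We count the zeros of $f_h$, whose numerator has degree at most $hn$. By \eqref{eq:Omega},
$$f_h=\pm(y-\xi)^\theta f_{\eps-1},\qquad f_{\eps-1}\in K(y^e).$$
So $f_h$ has order at least $\theta$ at each of these $Z$ points. Next let $b\notin\cA$. By \eqref{eq:approx}, every exponent $j$ in the expansion of $f$ at $b$ satisfies $j<h$ or $j>\eps$. If $j>\eps$ and $h\preceq j$, then $j-h\ge e$. Thus $f_h$ has order at least $e$ at $b$. If $\xi$ also fixes $b$, the order is at least $e+\theta$, because $f_{\eps-1}(b)=0$. Altogether,
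$$e(m-r)+\theta Z\le hn.$$

This excludes $e=\eps=g+h-1$. So $\eps=2e$, and the same inequality gives $Z\le n/5$. Also $\deg\xi\le n+1+Z$. If $\ord_a(\xi-a)=\eps$ for some $a$, then $\xi$ has inseparable degree exactly $e$. Lemma~\ref{lem:RH}, applied on $\cA$, then gives $(n+1)e\le2\deg\xi$, which is false. So $n_1=0$ in Lemma~\ref{lem:Omega}, and that lemma gives $m\le Z\le n/5$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A counterexample has $|S_d|<m^2$, so it suffices to show that $m=O(1)$. Suppose that $m$ is large. By Propositions~\ref{prop:m} and~\ref{prop:kappa}, $Q$ is large and $\kappa=O(1)$. Since $Q\le p\kappa$, the prime $p$ is large, and so $Q=p$. Thus $p/2\le n\le m=O(p)$.

We first find a short expansion of $N$. From $(m-1)s\le N<mn$ we get $N=kpm+O(p)$. By \eqref{eq:binom}, a carry occurs when $N$ and $m-1$ are added in base $p$. The units digit of $N$ is $\kappa$. So if there is a carry from the units digit, then $m$ is within $O(1)$ of a multiple of $p$. Otherwise there is a carry from the second digit, and the second digit of $N$ is $p-O(1)$. In both cases $N$ is within $O(p)$ of a multiple of $p^2$. Hence
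$$N=\kappa+N_1p+N_2p^2$$
with integers $N_1,N_2=O(1)$. Here $N_2\ge1$, since $N\ge s^2$.

We return to the normalized sets $A$ and $B$ of Section~\ref{sec:aux}. For $x\in K$ write $x_i=x^{p^i}$, and for $a\in A$ put
$$\Phi_a=(a_0-y_0)^\kappa(a_1-y_1)^{N_1}(a_2-y_2)^{N_2}.$$
Then $\Phi_a(b_0,b_1,b_2)=1$ for every $b\in B\setminus\{a\}$.

Take distinct $a,a'\in A$, and consider the locus $\Phi_a=\Phi_{a'}=1$ away from the planes $y_i=a_i$ and $y_i=a_i'$. It contains no surface. Indeed, on such a surface the logarithmic differentials of $\Phi_a$ and $\Phi_{a'}$ would be proportional, so
$$(y_0-a_0)(y_2-a_2')=(y_0-a_0')(y_2-a_2).$$
This is a plane $y_2-a_2=c(y_0-a_0)$ with $c\ne0$, and $\Phi_a$ is not constant on it. By B\'ezout's theorem, some irreducible curve $\Gamma$ of degree $O(1)$ therefore contains $\gg p$ of the points $(b_0,b_1,b_2)$. On the smooth projective model of $\Gamma$, the coordinates $y_i$ are nonconstant functions of degree $O(1)$. For every $a\in A$, the function $\Phi_a-1$ has degree $O(1)$ and $\gg p$ zeros. So $\Phi_a=1$ on $\Gamma$.

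Call $a\in A$ \emph{regular} if no $y_i$ takes the value $a_i$ at a pole of any $y_j$. All but $O(1)$ elements of $A$ are regular. For regular $a$, the identity $\Phi_a=1$ shows that $N_1<0$, and that $y_1=a_1$ at every point where $y_0=a_0$ or $y_2=a_2$. Let $\phi(y_0)$ be the trace of $y_1$ to $K(y_0)$, divided by $\deg y_0<p$. Define $\chi(y_2)$ in the same way. Then $\phi$ and $\chi$ are rational functions of degree $O(1)$, and
$$\phi(a)=a^p=\chi(a^{p^2})\qquad\text{for all regular }a.$$
Let $\widetilde\chi$ be obtained from $\chi$ by taking $p$-th roots of the coefficients. Then $\widetilde\chi\circ\phi$ fixes $\gg p$ points, so it is the identity. Hence $\phi$ and $\chi$ have degree one.

Counting zeros again gives $y_1=\phi(y_0)=\chi(y_2)$ on $\Gamma$. The identity $\Phi_a=1$, for a regular $a$, shows that every pole of $y_0$ or $y_2$ is a pole of $y_1$. So $\phi$ and $\chi$ are affine, and the three coordinates have the same poles. Thus every $a\in A$ is regular, and $a^p=\phi(a)$ on $A$.

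The same argument, with the roles of $A$ and $B$ exchanged, gives an affine function $\phi^*$ with $b^p=\phi^*(b)$ on $B$. It agrees with $\phi$ at the $\gg p$ elements of $B$ that give points of $\Gamma$, so $\phi^*=\phi$. Therefore $x^{p-1}$ is constant on $(A-B)\setminus\{0\}$. By \eqref{eq:min}, $N\mid p-1$. This contradicts $N\ge s^2\ge(p-\kappa)^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
The two values on the right are attained by $A=\{0\}$, $B=S_d$, and by $A=B=\F_{q_0}$. If a pair of nonempty sets is of subfield type, then $|A\cup(-B)|\le q_0$. Hence
$$|A||B|-|A\cap(-B)|\le(|A|-1)(|B|-1)-1+q_0\le q_0^2-q_0.$$
All other pairs satisfy \eqref{eq:HP} by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:squares}]
If $\F_{q_0}^*\subset S_2$, then $\F_q$ has even degree over $\F_{q_0}$. So $q$ is a square and $\F_{q_0}\subset\F_{\sqrt q}$. Now apply Theorem~\ref{thm:main}.
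\end{proof}

The following example shows that a lower bound on $|S_d|$ is needed in Theorem~\ref{thm:main}.

\begin{ex}\label{ex:25}
Let $q=25$ and $d=2$, and let $\omega$ be a primitive cube root of unity. Then $S_2=\F_5^*\cdot\{1,\omega,\omega^2\}$. Take $A=B=\{0,1,\omega,\omega^2\}$. Every nonzero sum has the form $\omega^i$, $2\omega^i$, or $-\omega^i$, so $A+B\subset S_2\cup\{0\}$. However,
$$|A||B|=16>13=|S_2|+|A\cap(-B)|.$$
The pair is not of subfield type, since $\omega\notin\F_5$.
\end{ex}

\begin{rem}
If \eqref{eq:HP} fails, then $|A|\le|S_d|+1$, and Theorem~\ref{thm:Yip} gives $p\le2|S_d|$. So exceptions like Example~\ref{ex:25} can occur for only finitely many pairs $(p,|S_d|)$. It would be interesting to list them all.
\end{rem}

\end{document}
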